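\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline M}
\newcommand{\oN}{\overline N}
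\newcommand{\uX}{\underline X}
\newcommand{\uC}{\underline C}
\newcommand{\uS}{\underline S}
\newcommand{\bu}{\mathbf u}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Effective boundedness of stable logarithmic and punctured maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We make the boundedness theorem for stable logarithmic maps effective and extend it to negative contact orders. For a projective target with a fine logarithmic structure of rank $r$, the moduli stack is the saturation of a stack that is unramified over Kontsevich's stack. A stable map of genus $g$ and degree $d$ has at most $(c(1+d))^{rg}$ unsaturated lifts with given nonnegative contact orders, where $c$ depends only on the polarized target. The exponent is optimal for all $r$ and $g$. For punctured maps, to targets with arbitrary monodromy, we determine exactly which closed substacks are proper.
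\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a noetherian ring $\Lambda$, with no restriction on its characteristic. Logarithmic structures live on the \'etale site. Unless we say otherwise they are fine, but they need not be saturated. We write $\uX$ for the underlying scheme of $X$, $\oM_X$ for its characteristic sheaf, and $\alpha$ for the structure map. The value of a constant $c$ may increase from one occurrence to the next.

\subsection{Statement of result}

Let $X$ be a logarithmic scheme with $\uX$ projective over $\Lambda$. Degrees are measured by a fixed ample line bundle $L$, and $r$ is the largest rank of a stalk of $\oM_X^\gp$. Let $\cK(X)$ be the category of stable maps to $X$ from logarithmic curves over fine bases, where contact orders of either sign are allowed (Definition~\ref{def:enh}). Its restriction to saturated bases is denoted $\ocM(X)$. The stacks $\ocM_\Gamma(X)$ of \cite{GS,Chen,AC,ACMW} are open and closed in $\ocM(X)$.

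The contact order of a map $f$ at a marking $p_i$ is a homomorphism $u_i\colon\oM_{X,f(p_i)}\to\ZZ$. For a homomorphism $u$ from a sharp fine monoid to $\RR$, put
\[
|u|=\max_m |u(m)|,\qquad u^-=\max_m\max\{0,-u(m)\},
\]
where $m$ runs over the irreducible elements, and an empty maximum is zero. We call $\nu=\sum_i u_i^-$ the \emph{negativity} of $f$. Ordinary logarithmic maps are those with $\nu=0$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item $\cK(X)$ is an algebraic stack with a logarithmic structure, and $\ocM(X)$ is its saturation. The underlying morphism $\cK(X)\to\ocM(\uX)$ is representable, separated and unramified.
\item There is a constant $c$, depending only on $(X,L)$, with the following property. Let $f$ be a stable map to $\uX$ over an algebraically closed field, of genus $g$ and degree $d$, with $\delta$ nodes. Prescribe contact orders $u_i$ of negativity $\nu$, and put $D=1+d+\nu$. Then $f$ has at most
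\[
(cD)^{rg}
\]
lifts to $\cK(X)$ with these contact orders. Above each of them lie at most $c^{\delta+1}D^{\max\{\delta-1,0\}}$ points of $\ocM(X)$.
\item The exponent $rg$ cannot be lowered for any $r,g\ge1$, and the exponent $\delta-1$ cannot be lowered for any $\delta\geq2$. This is so even for $\nu=0$.
\item A closed substack of $\cK(X)$ or of $\ocM(X)$, on which the genus, degree and number of markings are bounded, is proper over $\Lambda$ if and only if $\nu$ is bounded on it. It is then finite over $\ocM(\uX)$.
\end{enumerate}
\end{theorem}

In the setting of \cite{ACMW} this takes the following form.

\begin{corollary}\label{cor:main}
Let $X$ be saturated and projective over $\CC$, and let $\Gamma$ be numerical data of genus $g$ and degree $d$ with $n$ markings. Then $\ocM_\Gamma(X)$ is the saturation of a stack $\cK_\Gamma(X)$ that is finite and unramified over $\ocM_{\underline\Gamma}(\uX)$, with at most $c^n(c(1+d))^{rg}$ points in each geometric fiber. If $\oM_X^\gp$ is globally generated, the factor $c^n$ may be omitted, and for $g=0$ the stack $\cK_\Gamma(X)$ is a closed substack of $\ocM_{\underline\Gamma}(\uX)$.
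\end{corollary}

Abramovich, Chen, Marcus and Wise \cite{ACMW} proved that $\ocM_\Gamma(X)$ is proper, for $X$ saturated and projective over $\CC$, removing the global generation hypotheses of \cite{GS,AC}. Wise \cite{W2} then showed that a stable map has at most one unsaturated lift of each combinatorial type, and deduced that $\ocM_\Gamma(X)$ is finite over $\ocM_{\underline\Gamma}(\uX)$. These results give no bound on the number of lifts. For simple normal crossings pairs, Farajzadeh-Tehrani \cite{FT} constructed a topological moduli space whose forgetful map is a local embedding, and an embedding in genus zero. Part (1) and the last assertion of the corollary are scheme-theoretic counterparts of his theorem.

Negative contact orders were introduced by Abramovich, Chen, Gross and Siebert \cite{ACGS}. They prove properness in characteristic zero, for Zariski logarithmic structures with $\oM_X^\gp$ globally generated. Johnston \cite{J} removed global generation for logarithmically smooth targets. Part (4) needs none of these hypotheses. In this generality, a connected component of the stack of punctured maps can fail to be quasi-compact (Example~\ref{ex:monodromy}), so the condition on $\nu$ cannot be replaced by fixing locally constant data.

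\begin{remark}
The product of the two bounds in (2) bounds the number of saturated lifts. Although each exponent is optimal, we do not determine the optimal bound for this total. It is not polynomial in $d$, even in genus zero (Example~\ref{ex:saturation}).
\end{remark}

\subsection{Method}

In \cite{ACMW} the target is replaced by a logarithmic modification, which also changes the curves. We keep both fixed, and borrow the barycentric subdivision only to produce concave functions on the cones of $X$. Each such function defines a coherent sheaf on $\uX$. Global generation of a twist of that sheaf bounds, at each vertex of a tropical curve, the sum of the outgoing derivatives of the function. Summing over sublevel sets then bounds all slopes linearly.

Estimates of this last kind occur in \cite{NS,Yu}. Our construction of minimal objects follows \cite{W1}, and our rigidity argument extends that of \cite{W2} to artinian bases. The maximal extension of a logarithmic structure is used as in \cite{MW}, and the passage from finitely many types to quasi-compactness follows \cite[Section~3]{GS}. The steps are as follows.

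\subsection{Moduli of enhancements}

Let $C\to S$ be a prestable marked curve over a noetherian scheme, and let $N$ be a logarithmic structure on $\uC$. When $N=f^*M_X$, the lifts of $f$ are the \emph{enhancements} of $N$. Over a geometric point, an enhancement has a \emph{slope} $u_y\colon\oN_y\to\ZZ$ at each branch $y$ of a node. The slopes and contact orders make up its \emph{type} $u$, which determines a monoid $Q_u$ with associated group $G_u$. See Section~\ref{sec:stack} for the definitions.

\begin{proposition}\label{prop:finite}
Suppose that $C$ has no markings. The enhancements of $N$ are represented by a logarithmic scheme $H$ whose underlying scheme is finite and unramified over $\uS$. A geometric fiber of $H$ has at most one point of each type $u$, and the characteristic monoid at that point is $Q_u$.
\end{proposition}

This is proved in Sections~\ref{sec:minimal} and~\ref{sec:qc}. Markings can be absorbed into $N$, as we show in Section~\ref{sec:twist}:

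\begin{proposition}\label{prop:twist}
\'Etale locally on $S$, there are charts $P_i\to N$ along the markings with the following property. For each $\bu\in\prod_i\Hom(P_i,\ZZ)$ there are a closed subscheme $S_\bu\subset S$ and a logarithmic structure $N^\bu$ on the curve over $S_\bu$, such that the enhancements of $N$ with contact orders $\bu$ are the enhancements of $N^\bu$ on the curve with its markings forgotten. The slopes and the monoids $Q_u$ are unchanged.
\end{proposition}

\subsection{Numerical data}

The main estimate is proved in Section~\ref{sec:slopes}.

\begin{proposition}\label{prop:slopes}
Let $Z$ be a noetherian logarithmic scheme with an ample line bundle $L$. There is a constant $c$ such that every punctured map to $Z$ over a geometric point, of degree $d$ and negativity $\nu$, satisfies
\[
\sum_i|u_i|\le c(d+\nu)\qquad\text{and}\qquad |u_y|\le c(d+\nu)\ \text{ for every branch }y.
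\]
\end{proposition}

The next two statements are proved in Sections~\ref{sec:types} and~\ref{sec:sat}.

\begin{proposition}\label{prop:nodes}
A prestable curve of genus $g$ over an algebraically closed field has a set of at most $g$ nodes such that the type of an enhancement is determined by its contact orders and its slopes at these nodes.
\end{proposition}

\begin{proposition}\label{prop:torsion}
In the situation of Theorem~\ref{th:main}(2), the number of points of $\ocM(X)$ above a lift of type $u$ is at most the order of the torsion subgroup of $G_u$, with equality in characteristic zero. This order is at most $c^{\delta+1}D^{\max\{\delta-1,0\}}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Contact orders are locally constant as functions on a chart. By Propositions~\ref{prop:finite} and~\ref{prop:twist}, the pullback of $\cK(X)$ to a suitable affine chart $\uS$ of $\ocM(\uX)$ is therefore a disjoint union $\coprod_\bu H_\bu$, with each $H_\bu$ finite and unramified over $\uS$. These schemes represent a functor, so they descend. The restriction to saturated bases is represented by the saturation, which is finite over $\cK(X)$. This gives (1).

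A slope is determined by its values on at most $r$ irreducible elements. By Proposition~\ref{prop:slopes} it thus has at most $(2cD+1)^r$ possibilities. Propositions~\ref{prop:nodes} and~\ref{prop:finite} now give the first bound in (2), and Proposition~\ref{prop:torsion} gives the second. Examples~\ref{ex:types} and~\ref{ex:saturation} prove (3).

For (4), recall that stable maps to $\uX$ of bounded genus, degree and number of markings form a proper stack \cite{AO}. Cover it by finitely many charts as above. A generator of $P_i$ maps, in any stalk, to a sum of a bounded number of irreducible elements. Hence if $\nu$ is bounded on a closed substack, Proposition~\ref{prop:slopes} shows that only finitely many $\bu$ occur on it, and the substack is finite over $\ocM(\uX)$. Conversely, only finitely many $\bu$ occur on a quasi-compact substack. Every irreducible element of a stalk is the image of a generator of $P_i$, so $\nu$ is then bounded.
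\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
As in \cite[Section~5]{ACMW}, the data $\Gamma$ assign to each marking a lattice point of the generalized cone complex of $X$. They define an open and closed substack $\cK_\Gamma(X)$ on which $\nu=0$. Two preimages of a lattice point in one cone differ by an isomorphism between faces of that cone, so there are at most $c$ of them. If $\oM_X^\gp$ is globally generated there is at most one. Now apply the theorem, noting that a finite unramified morphism with at most one point in each geometric fiber is a closed immersion.
\end{proof}

\section{The stack $\cK(X)$}\label{sec:stack}

\subsection{Enhancements}

Give a prestable marked curve $\pi\colon C\to S$ its canonical logarithmic structures \cite{FK}. At a node $q$, the monoid $M_C$ is generated over $M_S$ by units and two coordinates $x,x'$ with $xx'=\ell_q\in M_S$. At a marking it is generated by units and a local equation $x$ of the marking. A logarithmic curve over a fine base $T$ is a pullback $C_T$ along a morphism $T\to S$.

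Let $M^\circ_{C_T}$ be obtained from $M_{C_T}$ by inverting the local equations of the markings. Then $\alpha$ extends to $M^\circ_{C_T}$, with values in the functions having poles along the markings.

\begin{definition}\label{def:enh}
An \emph{enhancement} of $N$ over $T$ is a homomorphism $\varphi\colon N_T\to M^\circ_{C_T}$ that is the identity on $\cO^*$ and commutes with $\alpha$. Its \emph{contact order} $u_i(n)$ is the exponent of $x$ in $\varphi(n)$ along the $i$-th marking. A \emph{punctured map} to $X$ is a morphism $f\colon\uC\to\uX$ with an enhancement of $f^*M_X$. It is \emph{stable} if $f$ is.
\end{definition}

If all $u_i$ are nonnegative, this is a logarithmic morphism $C_T\to X$. In general, for saturated $T$, the subsheaf generated by $M_{C_T}$ and the image of $\varphi$ is a puncturing, and we recover the pre-stable punctured maps of \cite[Section~2.1]{ACGS}.

\subsection{Types}\label{sec:typedef}

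Suppose that $\uS=\underline T=\Spec k$, with $k$ algebraically closed. Let $C_v$ be the normalization of an irreducible component $v$. A \emph{branch} is a point of some $C_v$ lying over a node.

Let $P_v$ be the quotient of $\oN|_{C_v}$ by the sections that vanish generically. Given a chart $P$ on a connected \'etale open of $C_v$, this is the constant sheaf $P/F$, where $F$ is the face on which $\alpha$ is not identically zero. Thus $P_v$ is locally constant. A sharp fine monoid has finitely many automorphisms, so $P_v$ is trivialized by a finite \'etale cover. It is constant if $C_v$ is rational.

Let $\varphi$ be an enhancement. If $y\in C_v$ is a branch or a marking, with coordinate $x$, write
\[
\varphi(n)=m\,h\,x^{u_y(n)},\qquad m\in M_T^\gp,\quad h\in\cO^*.
\]
This defines $u_y\colon\oN_y\to\ZZ$. At other points set $u_y=0$. The generic values of $\bar\varphi$ give a monodromy invariant homomorphism $V_v\colon P_v\to\oM_T$, under which only zero maps to zero. If $y\in C_v$ and $y'\in C_{v'}$ are the branches of a node $q$, then
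\begin{equation}\label{eq:edge}
u_{y'}=-u_y,\qquad V_{v'}(n)=V_v(n)+u_y(n)\,\bar\ell_q\quad\text{for } n\in\oN_q.
\end{equation}
Conversely, when there are no markings, invariant homomorphisms $V_v$ and slopes satisfying \eqref{eq:edge} define a homomorphism $\oN\to\oM_{C_T}$.

Let $G_u$ be the group generated by the monodromy coinvariants of the $P_v^\gp$ and one symbol $e_q$ for each node, subject to
\begin{equation}\label{eq:rel}
[n]_{v'}=[n]_v+u_y(n)\,e_q\quad\text{for } n\in\oN_q.
\end{equation}
Let $Q_u\subset G_u$ be the monoid generated by the $P_v$ and the $e_q$. An enhancement of type $u$ gives a homomorphism $Q_u\to\oM_T$. Only zero maps to zero, as this holds for the generators. In particular $Q_u$ is sharp.

The base $T$ receives a morphism from the standard logarithmic point, with $M=t^\NN\times k^*$, and pulling back does not change the type. Over that point we have, generically on $C_v$,
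\begin{equation}\label{eq:psi}
\varphi(n)=t^{V_v(n)}\psi_v(n),
\end{equation}
where $\psi_v(n)$ is a nonzero rational function, defined \'etale locally. Its order at $y$ is $u_y(n)$. If $V_v(n)=0$ then $\psi_v(n)=\alpha(n)$, and otherwise $\alpha(n)$ vanishes on $C_v$.

\subsection{Removing the markings}\label{sec:twist}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
After \'etale localization on $S$, each marking has an \'etale neighborhood $U_i$ that carries a chart $P_i\to N$ and avoids the nodes and the other markings. We can arrange that the preimage of the marking in $U_i$ maps isomorphically to $\uS$ and is cut out by a function $x_i$.

Let $S_\bu$ be the locus where $\alpha(p)$ is divisible by $x_i^{u_i(p)}$ whenever $u_i(p)>0$. It is a closed subscheme, because $\cO_{U_i}/(x_i^a)$ is a finite free $\cO_S$-module. The base of any enhancement with contact orders $\bu$ maps to $S_\bu$.

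Over $S_\bu$, the formula $p\mapsto\alpha(p)x_i^{-u_i(p)}$ defines a homomorphism $P_i\to\cO_{U_i}$. Away from the marking, the associated logarithmic structure is identified with $N$ by $p\mapsto p\,x_i^{-u_i(p)}$. Gluing gives $N^\bu$. An enhancement $\varphi$ with contact orders $\bu$ yields the enhancement
\[
\varphi'(p)=\varphi(p)\,x_i^{-u_i(p)}
\]
of $N^\bu$ on the unmarked curve.

Conversely, given $\varphi'$, this formula defines $\varphi$ on $P_i$, compatibly with $\alpha$. To see that it extends to $N$, we must check that $\varphi(p)$ is a unit wherever $\alpha(p)$ is. This is clear away from the marking. At the marking, $\alpha(p)$ is a unit times $b\,x_i^{u_i(p)}$, where $b$ is a function on the base. If this is a unit, then $u_i(p)=0$ and $b$ is a unit, as required. Finally, nothing has changed at the nodes or at the generic points of the fibers.
\end{proof}

\section{Minimal logarithmic structures}\label{sec:minimal}

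In this section $C$ has no markings. We prove all of Proposition~\ref{prop:finite} except for the quasi-compactness of $H$.

\subsection{Representability}\label{sec:rep}

We use the following known facts.
\begin{itemize}
\item Fine logarithmic structures under $M_S$ form an algebraic stack, locally of finite type over $\uS$ \cite[Theorem~1.1]{Ol}.
\item Morphisms $N\to M$ of fine logarithmic structures on a locally noetherian scheme form a quasi-separated algebraic space, locally of finite type. Those inducing a given map $\oN\to\oM$ form a relatively affine scheme of finite type. See \cite[Proposition~2.9, Lemma~2.12]{GS} or \cite[Section~2]{W1}. (In charts, the morphisms taking each generator to a unit multiple of a prescribed element form an open subfunctor, represented by a locally closed subscheme of a torus.)
\item Weil restriction along a proper flat morphism preserves quasi-separated algebraic spaces locally of finite type \cite[Theorem~1.3]{HR}.
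\item Since $\pi$ is flat with reduced geometric fibers, the functor $\pi^{-1}$ on \'etale sheaves has a left adjoint $\pi_!$ that commutes with base change \cite[Theorem~4.5, Corollary~4.5.1]{W1}. By taking presentations, the same holds for abelian sheaves.
\end{itemize}
By the first three, the pairs $(M_T,\varphi)$ on $\uS$-schemes form an algebraic stack $\mathcal L$, locally of finite type over $\uS$.

Fix such a pair, and write $\oM_S$, $\oM_C$ for the pullbacks of the canonical characteristic sheaves. Then $\varphi$ induces a homomorphism $u\colon\oN^\gp\to\oM_C^\gp/\pi^{-1}\oM_S^\gp$, which records the slopes. Let
\[
\cE=\{(n,m)\in\oN^\gp\times\oM_C^\gp : m\text{ lifts }u(n)\}.
\]
A homomorphism $\theta\colon\cE\to\pi^{-1}A$ amounts to a homomorphism $s\mapsto\theta(0,-s)$ from $\oM_S^\gp$ to $A$, together with a lift $n\mapsto\theta(n,m)+m$ of $u$ to the pushout of $\oM_C^\gp$ along it. By Section~\ref{sec:typedef}, the stalks of $\pi_!\cE$ are therefore the groups $G_u$.

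Let $Q\subset\pi_!\cE$ be generated by $\oM_S$ and the pullbacks of $\oN$ along local sections of the smooth locus of $\pi$. Its stalks are the monoids $Q_u$. It depends only on $u$ and commutes with base change. Put
\[
M^{\min}=Q\times_{\oM_T}M_T.
\]
This is a logarithmic structure under $M_S$, and $\varphi$ lifts tautologically to an enhancement over it.

\begin{lemma}
$M^{\min}$ is fine.
\end{lemma}

\begin{proof}
We work near a geometric point $s$ of $T$. Choose finitely many sections of the smooth locus that meet every component of every fiber, and charts for $N$ along them. These show that the stalk $Q_s$ spreads out to a surjection from the constant sheaf $Q_s$ onto $Q$. Let $M_1$ be the fine logarithmic structure associated to $Q_s\times_{\oM_T}M_T$. We obtain morphisms $M_S\to M_1\to M^{\min}$, with $\oM_1\to Q$ surjective, and bijective at $s$. Let $M_{1,C}$ be the resulting logarithmic structure on the curve.

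Consider the \'etale sheaf of lifts of $\bar\varphi$ along $\oM_{1,C}\to\oM_{C_T}$. A lift on one stalk spreads out on a chart of $N$. The result factors through $\oN$, because only zero maps to zero under $\oM_{1,C}\to\oM_{C_T}$. So the formation of this sheaf commutes with restriction to the fiber over $s$, where it has a tautological section. By proper base change the section extends over a neighborhood of $s$. It induces a map $Q\to\oM_1$, which is left inverse to $\oM_1\to Q$ at $s$, hence near $s$. Thus $M_1=M^{\min}$.
\end{proof}

Let $H\subset\mathcal L$ be the open substack where $M^{\min}\to M_T$ is an isomorphism. If $\varphi$ is induced from an object $(M_1,\varphi_1)$ of $H$, then $\oM_1=Q$, so $(M_1,\varphi_1)$ is canonically the pair constructed above. Therefore $H$, with its tautological logarithmic structure, represents the enhancements of $N$. The monoid $M^{\min}$ is generated by units, by $M_S$, and by values of $\varphi$ along sections. So objects of $H$ have no nontrivial automorphisms, and $H$ is an algebraic space.

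\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Let $\uS=\Spec k$ with $k$ algebraically closed, and let $A$ be an artinian local $k$-algebra with residue field $k$. Two points of $H(A)$ of the same type are equal.
\end{lemma}

\begin{proof}
Call them $(M_1,\varphi_1)$ and $(M_2,\varphi_2)$. Both groups $M_i^\gp$ are extensions of $G_u$ by $A^*$. We may replace $A$ by a finite flat local extension over which they split. Choose an isomorphism of extensions $\theta\colon M_1^\gp\to M_2^\gp$.

For each node put $\lambda_q=\theta(\ell_{q,1})/\ell_{q,2}\in A^*$, where $\ell_{q,i}$ is the image of $\ell_q$ in $M_i$. Away from the branches, $\lambda_v=\theta\varphi_1/\varphi_2$ is a homomorphism $\oN\to\cO^*$ on $C_v\times\Spec A$. At a node write $\varphi_i(n)=m_ih_ix^{u_y(n)}$. On the two branches the ratio equals
\begin{equation}\label{eq:ratio}
\frac{\theta(m_1)h_1}{m_2h_2}\qquad\text{and}\qquad\frac{\theta(m_1)h_1}{m_2h_2}\,\lambda_q^{u_y(n)}
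\end{equation}
respectively. So $\lambda_v$ extends over all of $C_v\times\Spec A$. This scheme has no embedded points, so $\lambda_v$ factors through $P_v$.

On a connected finite \'etale cover of $C_v$ that trivializes $P_v$, the values of $\lambda_v$ are global units, hence lie in $A^*$. Thus $\lambda_v$ is a monodromy invariant homomorphism $P_v\to A^*$. Evaluating \eqref{eq:ratio} at the node shows that the $\lambda_v$ and $\lambda_q$ satisfy \eqref{eq:rel}. They define a character $\lambda\colon G_u\to A^*$.

After dividing $\theta$ by $\lambda$, we have $\lambda_v=\lambda_q=1$. Then $\theta$ is compatible with $M_S$ and carries $\varphi_1$ to $\varphi_2$. It also commutes with $\alpha$. Indeed, $M_1$ is generated by units, the $\ell_{q,1}$, and values of $\varphi_1$ at smooth points, and on these $\alpha$ is dictated by $M_S$ and $N$.
\end{proof}

The case $A=k$ shows that each geometric fiber of $H$ has at most one point of each type. The case $A=k[\epsilon]/(\epsilon^2)$ shows that $H$ is unramified over $\uS$. In particular its diagonal is an open immersion, so $H$ is quasi-separated.

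\subsection{The valuative criterion}\label{sec:val}

Let $R$ be a complete discrete valuation ring over $\uS$, with algebraically closed residue field, uniformizer $\varpi$ and fraction field $K$. Let $M_K$ be a fine logarithmic structure on $\Spec K$, under $M_S$, with constant characteristic sheaf. Writing $j$ for inclusions of generic fibers, put $M_R=j_*M_K\times_{j_*\cO}\cO$. This logarithmic structure need not be fine. Let $M_{C_R}$ be the one it induces on the curve.

\begin{lemma}\label{lem:push}
$M_{C_R}=j_*M_{C_K}\times_{j_*\cO}\cO$.
\end{lemma}

\begin{proof}
Let $B$ be the strict local ring at a point of the special fiber, and let $B_K=B\otimes_RK$. At a smooth point, $\varpi$ is prime in $B$, so $B_K^*=K^*B^*$.

At a node, $B$ is a strict henselization of $R[x,x']/(xx'-a)$. Suppose that $a\ne0$. Then $B$ is normal, and the class of either component of its special fiber has order equal to the valuation of $a$. Hence $B_K^*=K^*B^*x^\ZZ$. Suppose instead that $a=0$. Then $\Spec B_K$ has two irreducible components, meeting at a single node. Again $B_K^*=K^*B^*$, and the sections of $\oM_{C_K}$ over $\Spec B_K$ are given by its stalk at that node.

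In every case, a section of $M_{C_K}$ over $\Spec B_K$ has the form $mhx^i$ or $mh{x'}^i$, with $m\in M_K$, $h\in B^*$ and $i\ge0$ (and $i=0$ at a smooth point). The expression is unique up to moving an element of $R^*$ between $m$ and $h$. Since $x^i,{x'}^i\notin\varpi B$, the image of the section under $\alpha$ lies in $B$ exactly when $\alpha(m)\in R$. These sections form the stalk of $M_{C_R}$.
\end{proof}

By adjunction, an enhancement over $M_K$ extends uniquely to an enhancement over $M_R$. Consider the fine submonoids $P\subset\Gamma(M_R)$ that surject onto $\oM_K$ and contain $P^\gp\cap(R\smallsetminus 0)$. Their associated logarithmic structures restrict to $M_K$, and have $M_R$ as their filtered colimit. Since $M_S$ and $N$ are fine, the extended enhancement is defined over one of them. This gives an $R$-point of $H$ extending the given $K$-point.

Any two such $R$-points induce the same enhancement over $M_R$, so they have the same type at the closed point. By Lemma~\ref{lem:rigid} they agree there, and so they are equal, as $H$ is unramified. Our assumptions on $R$ and $M_K$ can always be achieved by extending $R$. Thus $H$ satisfies both parts of the valuative criterion for properness over $\uS$.

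\section{Subdivisions and slopes}\label{sec:slopes}

Let $Z$ and $L$ be as in Proposition~\ref{prop:slopes}. Up to isomorphism, only finitely many monoids $P$ occur as stalks of $\oM_Z$. Let $r$ be their largest rank. The cone of $P$ is $\sigma=\Hom(P,\RR_{\ge0})$, and its faces are the cones of the quotients of $P$ by its faces.

\subsection{Barycentric functions}

For a nonzero face $\tau\subset\sigma$, let $b_\tau$ be the sum of the primitive generators of its rays. The cones of the barycentric subdivision are spanned by the $b_\tau$ along chains of faces. For $w\in\RR_{>0}^r$, let $\rho_w$ be the function on $\sigma$ that is linear on these cones and has $\rho_w(b_\tau)=w_{\dim\tau}$. It is positive away from the origin. It is compatible with restriction to faces and with isomorphisms of monoids.

\begin{lemma}
There is $\epsilon\in(0,1)$ such that $\rho_w$ is concave on all the cones of $Z$ whenever $\epsilon w_{i+1}>2w_i$ for all $i$.
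\end{lemma}

\begin{proof}
The function
\[
V\longmapsto\max\Big\{\sum a_\tau w_{\dim\tau}\ :\ V=\sum a_\tau b_\tau,\ a_\tau\ge0\Big\}
\]
is concave. It equals $\rho_w$ provided that the maximum is attained on a chain of faces.

Suppose that two incomparable faces $\tau,\tau'$ have positive coefficients, and let $\tau''$ be the smallest face containing both. Then $b_\tau+b_{\tau'}$ is interior to $\tau''$. So $b_\tau+b_{\tau'}-\epsilon b_{\tau''}$ is a nonnegative combination of rays, for an $\epsilon$ that can be chosen uniformly. Since $\epsilon w_{\dim\tau''}>w_{\dim\tau}+w_{\dim\tau'}$, this substitution increases the sum.
\end{proof}

The condition on $w$ is open and nonempty. Choose $r$ linearly independent integer vectors satisfying it, and call the resulting functions $\rho_1,\dots,\rho_r$. The faces in a chain have distinct dimensions, so:
\begin{equation}\label{eq:inj}
\text{$(\rho_1,\dots,\rho_r)$ is an injective linear map on each cone of the subdivision.}
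\end{equation}
A concave piecewise linear function is the minimum of its linear pieces. Those of $\rho_j$ are rational and nonnegative on $\sigma$. After scaling the $\rho_j$, we may assume that they are given by elements of $P$.

\subsection{The sheaf of a concave function}

Fix $\rho=\rho_j$. The ideal $I_P=\{n\in P: n\ge\rho\text{ on }\sigma\}$ is finitely generated, and
\begin{equation}\label{eq:min}
\rho(V)=\min_{n\in I_P}V(n)\qquad\text{for }V\in\sigma.
\end{equation}
If $F\subset P$ is a face, then $I_P$ surjects onto $I_{P/F}$. Indeed, lift an element of $I_{P/F}$ to $P$ and add a large multiple of an interior element of $F$. The result is at least $\rho$ at every $b_\tau$, hence everywhere.

These ideals therefore define a sheaf of ideals $I\subset M_Z$, generated on a chart by an ideal of the chart. Let $\cI$ be the $\cO_Z$-module with generators $[n]$ for $n\in I$, and relations $[mn]=\alpha(m)[n]$ for $m\in M_Z$. On a chart $P'$, with corresponding ideal $I'$, it is $\cO_Z\otimes_{\ZZ[P']}\ZZ[I']$. Thus $\cI$ is coherent. Choose $a>0$ such that $\cI\otimes L^a$ is globally generated, for each $j$.

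Now let $f$ be a punctured map to $Z$, which we may take to be defined over the standard logarithmic point. For $y\in C_v$, both $V_v$ and $u_y$ are linear functions on $P=\oM_{Z,f(y)}$, and $V_v\in\sigma$. The number $\rho(V_v)$ does not depend on $y$. If $V_v(n)=0$, then $u_y(n)$ is the order of the regular function $\alpha(n)$, so it is nonnegative. Hence $V_v+\epsilon u_y\in\sigma$ for small $\epsilon>0$.

Let $s_y$ be the one-sided derivative of $\rho$ at $V_v$ in the direction $u_y$. By \eqref{eq:min},
\begin{equation}\label{eq:der}
s_y=\min\{u_y(n): n\in I_P,\ V_v(n)=\rho(V_v)\},
\end{equation}
and the minimum is attained at one of finitely many generators of $I_P$.

\begin{lemma}\label{lem:vertex}
If $d_v$ is the degree of $L$ on $C_v$, then $\sum_{y\in C_v}s_y\le a\,d_v$.
\end{lemma}

\begin{proof}
With $\psi_v$ as in \eqref{eq:psi}, define a map from the pullback of $\cI$ to the rational functions on $C_v$ by
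\[
[n]\longmapsto
\begin{cases}\psi_v(n)&\text{if }V_v(n)=\rho(V_v),\\ 0&\text{if }V_v(n)>\rho(V_v).\end{cases}
\]
This respects the relation $[mn]=\alpha(m)[n]$. For if $V_v(m)=0$ then $\psi_v(m)=\alpha(m)$, and otherwise both sides map to zero. By \eqref{eq:der} the image is $\cO(-\sum s_y\,y)$. Its twist by $L^a$ is globally generated, and so has nonnegative degree.
\end{proof}

\subsection{Boundedness of slopes}

\begin{proof}[Proof of Proposition~\ref{prop:slopes}]
We first bound the $s_y$ from below. For each $P$ choose $b\in\sigma$ that is at least $1$ on every irreducible element. If $y$ is a marking with contact order $u$, then $u+u^-b\in\sigma$. For a generator $n$ of $I_P$ we get $u(n)\ge\rho(u+u^-b)-u^-b(n)$. As $\rho$ is positive away from the origin, there are constants $c_1,c_2>0$, depending only on $Z$, with
\begin{equation}\label{eq:leg}
s_y\ge c_1|u|-c_2u^-.
\end{equation}
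If $y\in C_v$ and $y'\in C_{v'}$ are the branches of a node $q$, then \eqref{eq:edge} and concavity give
\begin{equation}\label{eq:conc}
s_y\ \ge\ \frac{\rho(V_{v'})-\rho(V_v)}{\bar\ell_q}\ \ge\ -s_{y'}.
\end{equation}
At all other points $s_y=0$.

Put $B=ad+c_2\nu$. Summing Lemma~\ref{lem:vertex} over all components gives
\[
c_1\sum_i|u_i|+\sum_q(s_y+s_{y'})\le B.
\]
Every term is nonnegative. This proves the bound on the contact orders, and shows that $0\le s_y+s_{y'}\le B$ at each node.

Fix a node, and label its branches so that $\rho(V_v)\le\rho(V_{v'})$. Then $s_y\ge0$ by \eqref{eq:conc}. We claim that $s_y\le B$. If $\rho(V_v)=\rho(V_{v'})$, this holds because $s_{y'}\ge0$ too. Otherwise, sum Lemma~\ref{lem:vertex} over the components $w$ with $\rho(V_w)\le\rho(V_v)$. By \eqref{eq:conc}, a node with both branches on these components contributes a nonnegative amount, and a node with just one contributes a positive amount. Our node is of the second kind. By \eqref{eq:leg} the markings contribute at least $-c_2\nu$. The claim follows.

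Hence $|s_y|\le B$ for both branches of every node, and for each of $\rho_1,\dots,\rho_r$. For small $\epsilon\geq0$ the points $V_v+\epsilon u_y$ lie in a single cone of the subdivision. By \eqref{eq:inj}, the vector of these $r$ derivatives is the image of $u_y$ under one of finitely many injective linear maps. Therefore $|u_y|\le cB$.
\end{proof}

\section{Boundedness of the fibers}

\subsection{Boundedness of types}\label{sec:types}

\begin{proof}[Proof of Proposition~\ref{prop:nodes}]
Let $b_1$ be the first Betti number of the dual graph, and let $\gamma$ be the number of $v$ for which $C_v$ is not rational. Take a spanning tree, and delete $\max\{\gamma-1,0\}$ of its edges so that each remaining tree has at most one such vertex. At most $b_1+\gamma\le g$ edges lie outside the resulting forest.

Suppose that two enhancements, of types $u$ and $u'$, have the same contact orders and the same slopes outside the forest. Form $\psi_v$ and $\psi_v'$ as in \eqref{eq:psi}. They agree on units, and on all sections whose image under $\alpha$ is not identically zero. So $\psi_v/\psi_v'$ is a homomorphism on $P_v$, and $u_y-u_y'$ factors through the stalk of $P_v$ at $y$.

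If $C_v$ is rational then $P_v$ is constant, and the values of $\psi_v/\psi_v'$ are rational functions on $C_v$ itself. Their divisors have degree zero, so
\[
\sum_{y\in C_v}(u_y-u_y')=0\quad\text{in }\Hom(P_v,\ZZ).
\]
The edges on which $u\ne u'$ form a subforest. If it were nonempty it would have a rational leaf, and this equation would fail there.
\end{proof}

\subsection{Quasi-compactness}\label{sec:qc}

\begin{proof}[End of the proof of Proposition~\ref{prop:finite}]
We show that $H$ is quasi-compact over $\uS$. It is then proper by Section~\ref{sec:val}, and hence finite, being unramified.

Working \'etale locally, assume that $\uS$ is affine and $\uC$ is projective over it. Proposition~\ref{prop:slopes}, applied to $Z=(\uC,N)$, bounds the slopes at all geometric points of $H$. By noetherian induction, we may assume that $\uS$ is integral, and may replace it by any integral scheme that is dominant and of finite type over it. Spreading out from the geometric generic fiber, we arrange the following:
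\begin{itemize}
\item $\uC$ is glued along disjoint sections from smooth curves $C_v\to\uS$ with connected geometric fibers, and $M_S$ is freely generated over $\cO^*$ by the $\ell_q$;
\item the sheaves $P_v$ of the fibers come from locally constant quotients of $\oN|_{C_v}$, trivialized by Galois covers with connected geometric fibers;
\item $\oN$ and the $P_v$ are constant along the nodal sections.
\end{itemize}
All geometric fibers now have the same graph, monoids, monodromy groups and generization maps. Since the slopes are bounded, only finitely many types $u$ occur.

For each of them, let $T$ be the torus over $\uS$ parameterizing morphisms $M_S\to Q_u\times\cO^*$ with $\bar\ell_q\mapsto e_q$. Give it the logarithmic structure $Q_u\times\cO^*$, with $\alpha$ vanishing on the nonzero elements of $Q_u$. The slopes and the maps $P_v\to Q_u$ define a homomorphism $\oN\to\oM_{C_T}$. Its lifts to morphisms of logarithmic structures form an affine scheme of finite type over $C_T$. The Weil restriction of that scheme to $T$ is again affine and of finite type, and it maps to $H$. Logarithmic structures on an algebraically closed field split, so the image contains every point of type $u$.
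\end{proof}

\subsection{Saturation}\label{sec:sat}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
The fiber of the saturation over a geometric point with characteristic monoid $Q_u$ is $\Spec(k\otimes_{k[Q_u]}k[Q_u^{\mathrm{sat}}])$. As $Q_u$ is sharp, its points are the characters of the torsion subgroup of $G_u$. This proves the first assertion.

The coinvariants of $P_v^\gp$ range over a finite list of groups, so we may present each by a matrix whose size and entries are bounded by $c$. To present $G_u$, add the generators $e_q$, and the relations \eqref{eq:rel} for irreducible $n$. The coefficients of $[n]_v$ and $[n]_{v'}$ in these relations are also bounded by $c$. In the resulting matrix, columns are indexed by generators. The column of $e_q$ has length at most $cD$, by Proposition~\ref{prop:slopes}. Each of the at most $c$ columns belonging to $v$ has length at most $c\,2^{\operatorname{val}(v)}$, where $\operatorname{val}(v)$ is the number of branches on $C_v$. There are at most $\delta+1$ components and exactly $2\delta$ branches, so these last bounds have product at most $c^{\delta+1}$.

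The order of the torsion subgroup divides every minor whose size is the rank of the matrix. If $\delta\ge1$, there is a homomorphism $G_u\to\ZZ$ that is positive on the $e_q$. Thus the column of any one $e_q$ is a rational combination of the others, and some nonzero minor of that size omits it. Hadamard's inequality now gives the bound.
\end{proof}

\section{Examples}

We work over $\CC$.

\subsection{Optimality of the exponents}

Give $X=\PP^r$ the logarithmic structure of the $r$ coordinate hyperplanes of $\mathbb A^r$. Consider a map whose components are either contracted to the origin or meet the interior. By \eqref{eq:psi}, an enhancement over the standard logarithmic point is given by the following data:
\begin{itemize}
\item for each contracted component, $V_v\in\ZZ_{>0}^r$ and a rational map $\psi_v\colon C_v\dashrightarrow\Gm^r$ (on the others, $V_v=0$ and $\psi_v=f$);
\item for each node, an element $\ell_q=\lambda_qt^{\bar\ell_q}$ with $\lambda_q\in\CC^*$ and $\bar\ell_q>0$.
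\end{itemize}
The $\psi_v$ must have order zero away from the nodes and markings, and \eqref{eq:edge} must hold. In addition, the leading coefficient of $\psi_{v'}$ at $y'$ must be $\lambda_q^{u_y}$ times that of $\psi_v$ at $y$.

\begin{example}\label{ex:types}
Let $g\geq1$ and $m>r$, and choose distinct $a_1,\dots,a_g\in\CC$. Map $\PP^1$ to $X$ with all $r$ coordinates equal to $\prod_i(z-a_i)^m$. At each $a_i$ attach a contracted cycle of rational curves $v_0,\dots,v_r$, meeting $\PP^1$ on $v_0$. For $j\geq1$, put on $v_j$ a marking with contact order $m\epsilon_j$, where $\epsilon_j$ is the $j$-th basis vector. The map is stable, of genus $g$ and degree $d=gm$.

For each cycle choose $\xi\in\ZZ^r$ with $m>\xi_1>\dots>\xi_r>0$, and put $\xi_0=m$ and $\xi_{r+1}=0$. For $0\le j\le r$, give the edge from $v_j$ to $v_{j+1}$ (where $v_{r+1}=v_0$) the slope and length
\[
w_j=\xi-m(\epsilon_1+\dots+\epsilon_j),\qquad l_j=\xi_j-\xi_{j+1}.
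\]
Then $\sum l_jw_j=0$, so positions $V_{v_j}$ satisfying \eqref{eq:edge} exist. They are positive if the edge at $a_i$ is long enough. The outgoing slopes and contact orders at each $v_j$ sum to zero, so the maps $\psi_{v_j}$ exist. By rescaling them, we can match the leading coefficients at all nodes but one in the cycle. The last condition prescribes $\prod_j\lambda_j^{w_j}\in\Gm^r$. It can be met, because the $w_j$ span $\QQ^r$.

This stable map therefore has at least $\binom{d/g-1}{r}^g$ lifts with the given contact orders. For fixed $r$ and $g$, that is a polynomial in $d$ of degree $rg$.

For $r=1$ we may instead start from $z\mapsto z^d$, and attach each cycle in place of the marking of the previous one. This gives $(d-1)^g$ lifts. So in rank one the bound is sharp uniformly in $d$ and $g$, up to the value of $c$.
\end{example}

\begin{example}\label{ex:saturation}
Let $r=1$ and $\delta\ge2$. To a contracted rational curve, with one marking of contact order $d=\delta m$, attach $\delta$ copies of the map $z\mapsto z^m$ at $z=0$. The dual graph is a tree, and an enhancement exists by the same construction. Here
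\[
G_u=\langle p,e_1,\dots,e_\delta\mid p=me_q\text{ for all }q\rangle\simeq\ZZ\oplus(\ZZ/m\ZZ)^{\delta-1}.
\]
There are thus $(d/\delta)^{\delta-1}$ saturated lifts. For $m=2$, this number is $2^{d/2-1}$.
\end{example}

\subsection{An unbounded component}

The next example rests on monodromy of contact orders, a phenomenon discussed in \cite{ACGS}.

\begin{example}\label{ex:monodromy}
Let $\Delta\subset\RR^2$ be the unit square, and let $J(a,b)=(a+b,b)$. Let $\sigma\subset\RR^2\times\RR^2$ be the cone generated by $\Delta\times\{(1,0)\}$ and $J\Delta\times\{(0,1)\}$. These two sets span facets $\tau_1$ and $\tau_2$, which are isomorphic through $J$.

In the affine toric variety of $\sigma$, the corresponding orbit closures form a curve $X'=\{xx'=0\}$, where $x,x'$ are the characters given by the last two coordinates. Restrict the toric logarithmic structure to $X'$. Identify its two open orbits by $x'=1/x$, and their split logarithmic structures through $J$. The result is a nodal rational curve $X$ with a fine and saturated logarithmic structure, and a strict \'etale map $X'\to X$.

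For $w\in\ZZ^2$ put $u=(w,0,0)$. A monomial $n$ with $u(n)\ne0$ vanishes on $X'$. Hence $\varphi(n)=n\,z^{u(n)}$ defines a family of constant punctured maps $(\PP^1;0,\infty,1)\to X$ over $X'$, with contact orders $(u,-u,0)$. Over a smooth point of $X$, the families for $w$ and $Jw$ contain maps of the same type, which are therefore the same point of $\cK(X)$. So the families for $J^k(0,1)=(k,1)$, with $k\in\ZZ$, all lie in one connected component. Their negativity is unbounded. By Theorem~\ref{th:main}(4) and its proof, this component is not quasi-compact.
\end{example}

\begin{thebibliography}{ACMW}

\bibitem[AC]{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. \textbf{18} (2014).

\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017), 2783--2809.

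\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001).

\bibitem[Ch]{Chen} Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. \textbf{180} (2014).

\bibitem[FT]{FT} M.~Farajzadeh-Tehrani, \emph{Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification}, arXiv:1710.00224.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Jo]{J} S.~Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

\bibitem[Ka]{FK} F.~Kato, \emph{Log smooth deformation and moduli of log smooth curves}, Internat. J. Math. \textbf{11} (2000).

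\bibitem[MW]{MW} S.~Molcho and J.~Wise, \emph{The logarithmic Picard group and its tropicalization}, Compos. Math. \textbf{158} (2022).

\bibitem[NS]{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. \textbf{135} (2006).

\bibitem[Ol]{Ol} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003).

\bibitem[W1]{W1} J.~Wise, \emph{Moduli of morphisms of logarithmic schemes}, Algebra Number Theory \textbf{10} (2016); arXiv:1408.0037.

\bibitem[W2]{W2} J.~Wise, \emph{Uniqueness of minimal morphisms of logarithmic schemes}, arXiv:1601.02968.

\bibitem[Yu]{Yu} T.~Y.~Yu, \emph{Tropicalization of the moduli space of stable maps}, arXiv:1407.8444.

\end{thebibliography}

\end{document}
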